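\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Ly}{\mathsf{L}}
\newcommand{\tPhi}{\widetilde{\Phi}}

\begin{document}

\title[Orthogonal PBW Bases of Quantum Supergroups]
{A Short Proof of the Orthogonality of PBW Bases\\
for Quantum Supergroups of Basic Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark, Hill and Wang proved that the PBW basis defined by Lyndon words in the
positive half of a quantum supergroup of basic type is orthogonal, for every
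simple system and every ordering of it. We give a short proof by computing
the coproduct modulo the right ideal spanned by larger words. A single
induction yields the dominant words, the orthogonality, the norm formula and
the highest word theorem. We then recover the canonical bases in types
$\mathfrak{gl}(m|1)$, $\mathfrak{osp}(1|2n)$ and $\mathfrak{osp}(2|2n)$, and
the pseudo-canonical basis in type $\mathfrak{gl}(m|n)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Lusztig used the braid group action to construct PBW bases for the positive
half of a quantum group of finite type, and to show that they are orthogonal
\cite[Proposition 38.2.3]{Lu}. A second construction comes from the work of
Lalonde--Ram, Kharchenko, Rosso and Leclerc \cite{LR,Kh,Ro,Lec}. An ordering
of the simple roots attaches a Lyndon word to each positive root, and
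bracketing this word produces a root vector.

Clark, Hill and Wang \cite{CHW} developed the second construction for the
positive half $U_q$ of a quantum supergroup of basic type. Their main theorem
states that the resulting PBW basis is orthogonal for every simple system and
every ordering, with a product formula for the norms
\cite[Theorem 5.7]{CHW}. It comes with a description of the words labelling
the basis, and with the statement that each basis vector has its label as
highest word in the quantum shuffle algebra
\cite[Theorems 4.8 and 5.1]{CHW}. From it they obtain canonical bases in
several super types \cite[Theorem 7.8]{CHW}.

We know of two earlier approaches that cover all orderings in the super case.
The one in \cite{CHW} proves the highest word theorem first. This takes a
double induction on shuffles, Leclerc's algorithm, an analysis of cases
according to the multiplicity of the smallest letter, and separate
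computations in types $F(3|1)$ and $G(3)$. Further inductions then give
orthogonality. Martin and Tsymbaliuk \cite{MT} follow this route for
two-parameter quantum groups. The other approach is due to Angiono \cite{A},
and applies more generally to Nichols algebras of diagonal type with finite
root system. It combines Kharchenko's PBW theorem and Rosso's commutator and
coproduct formulas with the convexity of the Lyndon order. Convexity is proved
there from the Weyl groupoid and the classification of coideal subalgebras by
Heckenberger and Schneider \cite{HS}.

\subsection{}
The proof in this paper needs none of these tools. For a word $c$, let $J_c$
be the span of the monomials indexed by words larger than $c$, of any length.
This is a right ideal. A direct calculation shows that the bracket $S_c$ of a
Lyndon word $c$ is primitive modulo $U_q\otimes J_c$. Once $S_c$ is known to
be orthogonal to $J_c$, it can therefore be removed from a pairing in which
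$c$ is the smallest Lyndon factor. This computes every pairing by induction,
provided that no root is a sum of larger roots. That last fact is easy to see
at $q=1$. The highest word theorem comes out as an immediate consequence.

The external inputs are the Lyndon factorization, standard properties of basic
Lie superalgebras, and Yamane's theorem that $U_q$ specializes to $U(\n)$. All
three are also inputs in \cite{CHW}, and we assume no result proved there. The
only step of the main proof that depends on the type is a short look at the
odd roots, which involves neither the simple system nor the ordering.

Several ideas are borrowed. Our coproduct congruence is a weak form of the
formulas of Kharchenko and Rosso (see \cite{Kh} and \cite[\S1]{A}). Removing
the smallest Lyndon factor is a device from \cite{Kh,U}, and Angiono combined
such formulas with convexity to prove orthogonality. The dimension count is
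that of \cite[Theorem 4.8]{CHW}, the use of $q=1$ goes back to
\cite[Proposition 24]{Lec}, and the Euclidean structure on the roots is that
of Dimitrov and Fioresi \cite{DF}. What we add is that the weak congruence and
one half of convexity suffice, and that each has a direct proof of a few
lines.

\subsection{}
Section~\ref{S:prelim} fixes notation and states the inputs.
Section~\ref{S:words} introduces the ideals $J_c$ and proves the coproduct
congruence. The main result, Theorem~\ref{T:main}, is proved in
Section~\ref{S:PBW}.

The last two sections give the application to canonical bases.
Section~\ref{S:roots} reads off the root vectors for the standard simple
systems of types $A(m,n)$, $B(0,n+1)$ and $C(n+1)$, and Section~\ref{S:CB}
reproves \cite[Theorem 7.8]{CHW}. Theorem~\ref{T:main} includes the simple Lie
algebras, but we do not repeat the construction of Lusztig's canonical basis
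for them, which is the subject of a remark in \cite{CHW}.

\section{Root Systems and Quantum Supergroups}\label{S:prelim}

This section collects what we need about $\g$ and $U_q$.

\subsection{Roots}\label{SS:roots}
Let $\g$ be a basic Lie superalgebra, possibly a simple Lie algebra; in type
$A$ we take $\mathfrak{gl}(m|n)$. Let $\tPhi$ be its root system, and let
$\Phi$ consist of the roots $\beta$ with $\beta/2\notin\tPhi$. Fix any simple
system $\{\alpha_i\mid i\in I\}$. It determines the positive roots $\Phi^+$,
the positive nilpotent subalgebra $\n$, and the monoid
$Q^+=\bigoplus_i\Z_{\ge0}\alpha_i$. We write $p$ for the parity and
$(\cdot,\cdot)$ for the integral form on the root lattice given by the
symmetrized Cartan matrix.

We use the following facts \cite[Proposition 2.5.5]{Kac}, which are evident
for $\mathfrak{gl}(m|n)$. Root spaces are one-dimensional. The set
$\tPhi\setminus\Phi$ consists of the doubles of the non-isotropic odd roots.
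Finally,
\begin{equation}\label{E:bracket}
[\g_\alpha,\g_\beta]=\g_{\alpha+\beta}
\qquad\text{if }\alpha,\beta,\alpha+\beta\in\tPhi.
\end{equation}
In particular, if $\beta$ is odd and non-isotropic, then $\g_{2\beta}$ is
spanned by the square of a root vector for $\beta$. The classical PBW theorem
thus takes the following form. For any ordering of $\Phi^+$, the ordered
monomials in root vectors for $\Phi^+$ in which no isotropic root is repeated
form a basis of $U(\n)$.

\begin{lem}\label{L:roots}
Let $\beta,\gamma_1,\dots,\gamma_k$ be positive roots with
$\beta=\gamma_1+\dots+\gamma_k$. Then $\g_\beta$ is an iterated bracket of
$\g_{\gamma_1},\dots,\g_{\gamma_k}$, taken in some order.
\end{lem}

\begin{proof}
As in \cite{DF}, there is a positive definite inner product such that
\begin{equation}\label{E:euclid}
\alpha,\beta\in\tPhi,\quad\alpha\ne\beta,\quad\langle\alpha,\beta\rangle>0
\quad\Longrightarrow\quad\beta-\alpha\in\tPhi.
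\end{equation}
Granting this, some $j$ has $\langle\gamma_j,\beta\rangle>0$, since
$\langle\beta,\beta\rangle>0$. If $k>1$, then $\beta-\gamma_j$ is a root, and
the lemma follows from \eqref{E:bracket} by induction on $k$.

We verify \eqref{E:euclid}. For an inner product invariant under the Weyl
group of $\g_{\bar0}$, it holds by $\mathfrak{sl}_2$-theory whenever $\alpha$
or $\beta$ is even. So let both be odd. Outside type $G(3)$, declare the
standard coordinates orthonormal. For $\mathfrak{gl}$ and $\mathfrak{osp}$,
the odd roots have the form $\pm\varepsilon_i\pm\delta_j$ or $\pm\delta_j$.
Two with positive product share a term, and cancelling it leaves an even root.
For $D(2|1;\alpha)$ and $F(3|1)$, the odd roots are
$\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3$ and
$\frac12(\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3\pm\delta)$
respectively. Two with positive product differ in a single sign, so their
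difference is an even root. For $G(3)$, the odd roots are $u\pm\delta$, where
$u$ is zero or a short root of $G_2$. Give $\delta$ and the short roots length
one. A positive product forces equal signs of $\delta$ and excludes opposite
values of $u$, so the difference is a root of $G_2$.
\end{proof}

\subsection{The Algebra $U_q$}
Let $\W$ be the set of words in $I$. A word $w=w_1\cdots w_d$ has degree
$|w|=\sum_r\alpha_{w_r}$, and we put $e_w=e_{w_1}\cdots e_{w_d}$. Set
\[
\chi(\mu,\nu)=(-1)^{p(\mu)p(\nu)}q^{-(\mu,\nu)},\qquad\mu,\nu\in Q^+.
\]
Words and homogeneous elements stand for their degrees as arguments of $\chi$
and $p$. The algebra $U_q$ is the quotient of the free $\Q(q)$-algebra on the
$e_i$ by the radical of the symmetric form
\begin{equation}\label{E:form}
(e_u,e_v)=\sum_\sigma\ \prod_{r<s,\ \sigma(r)>\sigma(s)}\chi(u_r,u_s),
\end{equation}
where $\sigma$ runs over the bijections of positions with $v_{\sigma(r)}=u_r$
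for all $r$. It is $Q^+$-graded, and distinct degrees are orthogonal. As in
\cite[\S1.2]{Lu}, the rule $\Delta(e_i)=e_i\otimes1+1\otimes e_i$ defines an
algebra homomorphism $U_q\to U_q\otimes U_q$, where
\[
(x\otimes y)(x'\otimes y')=\chi(y,x')\,xx'\otimes yy',
\]
and we have $(x,yz)=(\Delta(x),y\otimes z)$. Tensors are paired factor by
factor.

Let $\tau$ be the linear anti-automorphism fixing the $e_i$. Let
$x\mapsto\bar x$ be the ring automorphism fixing the $e_i$, with
$\bar q=-q^{-1}$ in type $B(0,n+1)$ and $\bar q=q^{-1}$ otherwise. Then
$\bar\chi=\chi^{-1}$, since the form on the root lattice takes even values in
type $B(0,n+1)$. Reversing one word in \eqref{E:form} exchanges inversions and
non-inversions. Hence
\begin{equation}\label{E:sym}
(\tau x,\tau y)=(x,y),\qquad
(\tau\bar x,e_v)=\overline{(x,e_v)}\ \prod_{r<s}\chi(v_r,v_s).
\end{equation}
These identities also show that both maps are well defined on $U_q$.

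\subsection{Specialization}
Let $\OO\subset\Q(q)$ be the local ring of functions regular at $q=1$, and let
$U_\OO$ be the $\OO$-subalgebra of $U_q$ generated by the $e_i$.

\begin{thm}[Yamane \cite{Ya1,Ya2}]\label{T:flat}
Evaluation at $q=1$ gives an isomorphism
$\mathbb{C}\otimes_\OO U_\OO\cong U(\n)$ that sends the $e_i$ to the Chevalley
generators.
\end{thm}

Each $U_{\OO,\nu}$ is finitely generated and torsion free, hence free. Thus
$\dim U_{q,\nu}=\dim U(\n)_\nu$. By Nakayama's lemma, any lift of a basis of
$U(\n)_\nu$ is an $\OO$-basis of $U_{\OO,\nu}$.

\section{Words and Right Ideals}\label{S:words}

In this section we compute coproducts modulo larger words. The root system
plays no part.

\subsection{Dominant Words}
Fix any total order on $I$. Order $\W$ lexicographically, with a proper prefix
smaller than the whole word. For $u\in\W$, set
\[
J_u=\operatorname{span}\{e_w\mid w\in\W,\ w>u\}\subset U_q.
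\]
This is a graded right ideal. If $w>u$ and $w$ is no longer than $u$, then the
two words differ at some position, so $ww'>uv$ for all $w',v\in\W$. This gives
the first of the following rules, and the second is clear:
\begin{equation}\label{E:rules}
\begin{aligned}
xU_q&\subset J_{uv}\quad\text{if $x\in J_u$ has height at most the length of $u$},\\
e_uJ_v&\subset J_{uv}.
\end{aligned}
\end{equation}

Call $w$ \textbf{dominant} if $e_w\notin J_w$, and let $\W^+$ be the set of
dominant words. The shuffle expansion of $x\in U_q$ is
$\Psi(x)=\sum_w(x,e_w)\,w$. For homogeneous $x\ne0$, let $\max(x)$ be the
largest word occurring in $\Psi(x)$.

\begin{lem}\label{L:dominant}
\begin{enumerate}
\item The $e_w$ with $w\in\W^+$ form a basis of $U_q$, and those with $w>u$
form a basis of $J_u$.
\item If $uvw$ is dominant, then so is $v$.
\item A word is dominant if and only if it equals $\max(x)$ for some $x$.
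\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows by descending induction through the finitely many words of
each degree. If $e_v\in J_v$, then $e_{uvw}\in J_{uvw}$ by \eqref{E:rules},
which gives (2). For $x$ of degree $|w|$, the equality $\max(x)=w$ means that
$x\perp J_w$ and $(x,e_w)\ne0$. So (3) follows from nondegeneracy.
\end{proof}

\subsection{Lyndon Brackets}
A nonempty word is \textbf{Lyndon} if it is smaller than each of its nonempty
proper suffixes. Every word is uniquely a nonincreasing product of Lyndon
words, its \textbf{Lyndon factors}. If a Lyndon word $\ell$ is not a letter,
write $\ell=ab$, where $a$ is its longest proper Lyndon prefix. Then $b$ is
Lyndon and $a<\ell<b$; see \cite[Chapter 5]{Lo}. This is the
\textbf{co-standard factorization}. Let $\Ly^+$ be the set of dominant Lyndon
words.

Put $S_i=e_i$, and for a co-standard factorization $\ell=ab$ put
\[
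S_\ell=S_aS_b-\chi(a,b)S_bS_a.
\]
If $w$ has Lyndon factors $c_1\ge\dots\ge c_k$, put
$S_w=S_{c_1}\cdots S_{c_k}$.

\begin{lem}\label{L:triangular}
We have $S_w\in e_w+J_w$ for every word $w$. Consequently
$S_uJ_v\subset J_{uv}$, and Lemma~\ref{L:dominant}(1) remains true with $S_w$
in place of $e_w$.
\end{lem}

\begin{proof}
If the claim holds for $u$ and $v$, then $S_uS_v\in e_{uv}+J_{uv}$ by
\eqref{E:rules}. For a co-standard factorization $\ell=ab$, we also have
$S_bS_a\in J_\ell$, because $b>\ell$. Now use induction on the length.
\end{proof}

\subsection{The Coproduct Modulo Larger Words}
For any word $c$, the space $K_c=U_q\otimes J_c$ is a right ideal of
$U_q\otimes U_q$. It is also stable under left multiplication by
$U_q\otimes1$.

\begin{lem}\label{L:primitive}
For every Lyndon word $\ell$, the element
$T_\ell=\Delta(S_\ell)-S_\ell\otimes1-1\otimes S_\ell$ lies in $K_\ell$.
\end{lem}

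\begin{proof}
This is clear for letters. Let $\ell=ab$ be the co-standard factorization, and
assume the lemma for $a$ and $b$. Then $T_a\in K_\ell$ by \eqref{E:rules}, and
$(1\otimes S_a)T_b\in K_\ell$ by Lemma~\ref{L:triangular}. Since $b>\ell$,
both $T_b$ and $1\otimes S_b$ lie in $K_\ell$. Therefore, modulo $K_\ell$,
\begin{align*}
\Delta(S_aS_b)&\equiv(S_a\otimes1+1\otimes S_a)\Delta(S_b)
 \equiv S_aS_b\otimes1+\chi(a,b)\,S_b\otimes S_a+1\otimes S_aS_b,\\
\Delta(S_bS_a)&\equiv(S_b\otimes1)\Delta(S_a)
 \equiv S_bS_a\otimes1+S_b\otimes S_a.
\end{align*}
Subtract $\chi(a,b)$ times the second line from the first, and note that
$1\otimes S_bS_a\in K_\ell$.
\end{proof}

Write $(r)_c=1+\chi(c,c)+\dots+\chi(c,c)^{r-1}$ and
$(r)_c!=(1)_c\cdots(r)_c$.

\begin{cor}\label{C:coproduct}
Let $c$ be a Lyndon word, and let $x$ be a possibly empty product of elements
$S_\ell$ with $\ell$ Lyndon and $\ell>c$. For $r\ge0$,
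\[
\Delta(xS_c^r)\equiv xS_c^r\otimes1+(r)_c\,xS_c^{r-1}\otimes S_c\pmod{K_c},
\]
where the last term is absent if $r=0$.
\end{cor}

\begin{proof}
For $\ell>c$, Lemma~\ref{L:primitive} gives
$\Delta(S_\ell)\equiv S_\ell\otimes1$. This settles $r=0$. To pass from $r$ to
$r+1$, multiply on the right by $\Delta(S_c)$. Since
$S_cJ_\emptyset\subset J_c$, for any $y\in U_q$ we have
\[
(y\otimes1)\Delta(S_c)\equiv yS_c\otimes1+y\otimes S_c,\qquad
(y\otimes S_c)\Delta(S_c)\equiv\chi(c,c)\,yS_c\otimes S_c.
\]
Finally, $1+\chi(c,c)(r)_c=(r+1)_c$.
\end{proof}

\section{Orthogonality of the PBW Bases}\label{S:PBW}

We now prove the main theorem, and then put it in the normalization of
\cite{CHW}.

\subsection{Removing the Smallest Factor}
For a Lyndon word $c$, put $N_c=(S_c,S_c)$.

\begin{lem}\label{L:pairing}
Let $w$ be a word each of whose Lyndon factors $c$ satisfies $S_c\perp J_c$.
\begin{enumerate}
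\item If a Lyndon word $\ell$ is larger than the last Lyndon factor of $w$,
then $(S_\ell,S_w)=0$.
\item If $v$ satisfies the same hypothesis as $w$, then
\begin{equation}\label{E:norm}
(S_v,S_w)=\delta_{vw}\prod_c(r_c)_c!\,N_c^{r_c},
\end{equation}
where $r_c$ is the multiplicity of $c$ as a Lyndon factor of $w$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $w=w'c$, where $c$ is the last Lyndon factor. For $x$ and $r$ as in
Corollary~\ref{C:coproduct}, the hypothesis $S_c\perp J_c$ gives
\[
(xS_c^r,S_w)=(\Delta(xS_c^r),S_{w'}\otimes S_c)
=(r)_c\,N_c\,(xS_c^{r-1},S_{w'}),
\]
which is zero for $r=0$. This proves (1). In (2), we may assume by symmetry
that no Lyndon factor of $v$ is smaller than $c$. Then $S_v$ has the form
$xS_c^r$, and induction on the length finishes the proof.
\end{proof}

Call a Lyndon word $c$ \textbf{isotropic} if $|c|$ is odd and $(|c|,|c|)=0$,
that is, if $\chi(c,c)=-1$. Then $(r)_c!=0$ exactly when $c$ is isotropic and
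$r\ge2$. Call a word \textbf{admissible} if its Lyndon factors are dominant
and no isotropic factor is repeated.

\subsection{The Main Theorem}

\begin{thm}\label{T:main}
For every simple system of $\g$ and every order on $I$, the following hold.
\begin{enumerate}
\item The map $\ell\mapsto|\ell|$ is a bijection $\Ly^+\to\Phi^+$, and a word
is dominant if and only if it is admissible.
\item The basis $\{S_w\mid w\in\W^+\}$ is orthogonal, with norms given by
\eqref{E:norm}.
\item For $w\in\W^+$, we have $\max(S_w)=w$ and $(S_w,e_w)=(S_w,S_w)\ne0$.
\item If $\ell\in\Ly^+$, and $w\ne\ell$ is a dominant word of the same degree,
then the last Lyndon factor of $w$ is smaller than $\ell$.
\end{enumerate}
\end{thm}

\begin{proof}
In each degree, orthogonality implies (3). Indeed, it gives $S_w\perp J_w$ by
Lemma~\ref{L:triangular}, and $(S_w,S_w)\ne0$ by nondegeneracy. The norm
formula then follows from Lemma~\ref{L:pairing}.

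Let $s_w\in U(\n)$ be the specialization of $S_w$ at $q=1$. We prove the
theorem in degree $\nu$ by induction on the height of $\nu$, together with the
assertion that $s_\ell$ spans $\g_{|\ell|}$ for $\ell\in\Ly^+$. Heights $0$
and $1$ are trivial.

Let $X$ be the set of non-Lyndon words of degree $\nu$ whose Lyndon factors
are dominant. By induction, these factors $c$ satisfy $S_c\perp J_c$ and
$N_c\ne0$, so Lemma~\ref{L:pairing} applies to the words in $X$. By
Lemma~\ref{L:dominant}(2), every dominant word of degree $\nu$ is Lyndon or
lies in $X$.

\smallskip
\noindent\textbf{Step 1.} \emph{Admissible words in $X$ are dominant.}
Let $w\in X$, and let $v>w$ be dominant of degree $\nu$. If $v\in X$, then
$(S_v,S_w)=0$ by Lemma~\ref{L:pairing}(2). If $v$ is Lyndon, the same holds by
Lemma~\ref{L:pairing}(1), since $w$ is at least as large as each of its Lyndon
factors. Thus $S_w\perp J_w$. If $w$ is admissible, then $(S_w,S_w)\ne0$ by
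\eqref{E:norm}. So $S_w\notin J_w$, and $w$ is dominant.

\smallskip
\noindent\textbf{Step 2.} \emph{Counting.}
By induction, the $s_w$ with $w\in X$ admissible are the classical PBW
monomials of degree $\nu$ with at least two factors. If $\nu\notin\Phi^+$,
their number is $\dim U(\n)_\nu=\dim U_{q,\nu}$. Then Step 1 accounts for all
dominant words of degree $\nu$, and Lemma~\ref{L:pairing}(2) completes the
induction step.

Suppose that $\nu\in\Phi^+$. Then there is exactly one further dominant word
$\ell$. If it were not Lyndon, it would contain $cc$ for some isotropic
$c\in\Ly^+$. The word $cc$ would be dominant and not admissible, so induction
would force $\ell=cc$. This is impossible, as $\nu/2$ is not a root. Hence
$\ell$ is Lyndon, and (1) holds. In its co-standard factorization $\ell=ab$
both factors are dominant, so $s_\ell=[s_a,s_b]$ spans $\g_\nu$ by
\eqref{E:bracket}. Thus the $s_v$, with $v$ dominant of degree $\nu$, form a
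PBW basis of $U(\n)_\nu$, and the $S_v$ form an $\OO$-basis of $U_{\OO,\nu}$.

\smallskip
\noindent\textbf{Step 3.} \emph{The new root vector.}
By Lemma~\ref{L:pairing}, it remains only to prove (4). Suppose that all the
Lyndon factors $c_1,\dots,c_k$ of some $w\in X$ are larger than $\ell$. By
Lemma~\ref{L:roots}, some iterated supercommutator of the $s_{c_j}$ is a
nonzero multiple of $s_\ell$. Let $y\in U_{\OO,\nu}$ be the same
supercommutator of the $S_{c_j}$. The coefficient of $S_\ell$ in $y$ is then
nonzero at $q=1$. But every $S_{c_j}$ lies in the right ideal $J_\ell$. So
$y\in J_\ell$, and this coefficient is zero, a contradiction.
\end{proof}

\subsection{Normalization}
For $\ell\in\Ly^+$, choose any $\kappa_\ell\in\Q(q)^\times$, and put
\[
\theta_\ell=(-1)^{p(\ell)}q^{(|\ell|,|\ell|)/2},\qquad
[r]_\ell=\theta_\ell^{\,r-1}(r)_\ell.
\]
If $\ell$ occurs $r_\ell$ times as a Lyndon factor of $w\in\W^+$, put
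$\kappa_w=\prod_\ell\kappa_\ell^{r_\ell}[r_\ell]_\ell!$ and
$E_w=S_w/\kappa_w$. The $E_w$ form the \textbf{PBW basis}.
Theorem~\ref{T:main} and \eqref{E:sym} give the following.

\begin{cor}\label{C:PBW}
For $v,w\in\W^+$, we have $\max(E_w)=\max(\tau\overline{S_w})=w$ and
\begin{equation}\label{E:PBWnorm}
(E_v,E_w)=\delta_{vw}\prod_\ell\theta_\ell^{-\binom{r_\ell}{2}}\,
\frac{(E_\ell,E_\ell)^{r_\ell}}{[r_\ell]_\ell!}.
\end{equation}
\end{cor}

\begin{rmk}
In \cite{CHW}, the shuffle embedding is $\Psi\circ\tau$, the Lyndon basis
vector is $\overline{S_w}$, and the PBW vector is $\tau(E_w)$ for a particular
choice of the $\kappa_\ell$, up to the sign convention for odd quantum
integers. Since $\tau$ is an isometry, Corollary~\ref{C:PBW} gives
\cite[Theorems 5.1 and 5.7]{CHW}. The sign exponent is printed there with
$\binom{r-1}{2}$. The case $w=ii$, with $i$ odd and non-isotropic, shows that
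it should have $\binom r2$.
\end{rmk}

\section{Root Vectors for Standard Simple Systems}\label{S:roots}

From now on we take the standard simple system of type $A(m,n)$, $B(0,n+1)$ or
$C(n+1)$. In this section we determine its root vectors, which were first
computed in \cite[\S6]{CHW}.

\subsection{Conventions}
Number the nodes $1<\dots<M$ along the Dynkin diagram. There is one odd node,
which is $M$ in type $B$ and $1$ in type $C$. Changing the sign of the form on
the root lattice amounts to replacing $q$ by $q^{-1}$. We fix the sign so
that, outside type $A(m,n)$ with $m,n>0$, all non-isotropic roots have
positive norm. Then $(\alpha_k,\alpha_{k+1})$ is $-2$ in type $B$ and for
$k=M-1$ in type $C$, and is $-1$ otherwise. In type $A(m,n)$ with $m,n>0$, it
is $\pm1$.

Put $z_M=(M)$. For $i<M$, let $z_i$ be the word
\[
(i,\dots,M),\qquad(i,\dots,M,M,\dots,i+1),\qquad(i,\dots,M,\dots,i+1)
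\]
in types $A$, $B$ and $C$ respectively. Then $\Phi^+$ consists of the degrees
of the nonempty prefixes of the $z_i$, together with the roots
$2(\alpha_i+\dots+\alpha_{M-1})+\alpha_M$, $1<i<M$, in type $C$.

Let $D_j$ be the adjoint of right multiplication by $e_j$. On shuffle
expansions it deletes a final letter $j$ and kills all other words. It
satisfies
\begin{equation}\label{E:Leibniz}
D_j(xy)=xD_j(y)+\chi(j,y)D_j(x)y.
\end{equation}

\subsection{Shuffle Expansions}
We use the following observation twice. If a word begins with its smallest
letter, then so does each of its Lyndon factors, since they are nonincreasing.

\begin{prp}\label{P:roots}
\begin{enumerate}
\item Each nonempty prefix $\ell$ of $z_i$ lies in $\Ly^+$, and
$\Psi(S_\ell)=N_\ell\,\ell$. If $\ell=ak$ with $a\ne\emptyset$ and $k\in I$,
then
\[
N_\ell=\begin{cases}
-q^{-2}(1-q^4)N_a&\text{if $\ell$ ends in $MM$},\\
(1-q^{-2(|a|,\alpha_k)})N_a&\text{otherwise}.
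\end{cases}
\]
\item The other elements of $\Ly^+$ are the words $\ell=aaM$ in type $C$,
where $a=(i,\dots,M-1)$ and $1<i<M$. They satisfy
$D_jS_\ell=\delta_{jM}(1-q^2)(1-q^4)S_a^2$.
\end{enumerate}
\end{prp}

\begin{proof}
(1) Let $\ell\in\Ly^+$ have the degree of a prefix of $z_i$. It begins with
its smallest letter $i$, which occurs once. Let $uu'$ occur in $\Psi(S_\ell)$,
with $u\ne\emptyset$. Deleting $u'$ by the operators $D_j$ takes $S_\ell$ to a
nonzero element. Its highest word $v$ is dominant of degree $|u|$, and
$vu'\le\ell$. So $v$ begins with $i$, and is Lyndon by the observation. Hence
$|u|$ is a root containing $\alpha_i$, and is the degree of a prefix of $z_i$.
As this holds for every nonempty prefix $u$ of a word in $\Psi(S_\ell)$, each
such word is itself a prefix of $z_i$. This proves the first assertion.

For $\ell=ak$, \eqref{E:Leibniz} gives
\[
D_kS_\ell=(1-\chi(a,k)^2)S_a+\chi(k,k)(D_kS_a)e_k-\chi(a,k)e_k(D_kS_a).
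\]
Here $D_kS_a=0$ unless $\ell$ ends in $MM$. In that case $a=a'M$ and
$D_MS_a=(1-q^4)S_{a'}$, while $\chi(a,M)^2=1$ and $\chi(M,M)=-q^{-2}$. So
$D_MS_\ell=-q^{-2}(1-q^4)S_a$. In both cases, use
$N_\ell=(S_\ell,e_\ell)=(D_kS_\ell,e_a)$.

(2) Let $\ell\in\Ly^+$ have degree $2|a|+\alpha_M$, and let $\ell=a'b$ be its
co-standard factorization. No shorter element of $\Ly^+$ beginning with $i$
contains $i$ twice, so $a'$ and $b$ are both prefixes of $z_i$. Since $a'<b$,
counting letters shows that $a'$ is a prefix of $a$. If it were a proper
prefix, then $\ell=a'i\cdots<a$. This contradicts Theorem~\ref{T:main}(4) for
the dominant word $(aM)a$. Thus $a'=a$ and $b=aM$.

Suppose that $j\ne M$ and $D_jS_\ell\ne0$, and put $v=\max(D_jS_\ell)$. Then
$vj\le\ell$, so all Lyndon factors of $v$ begin with $i$ and are prefixes of
$z_i$. One of them contains $M$, so the first begins with $aM$. This gives
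$v>\ell$, a contradiction. The formula for $j=M$ follows from
\eqref{E:Leibniz}, since $D_MS_b=(1-q^4)S_a$, $\chi(a,b)=1$ and
$\chi(M,a)=q^2$.
\end{proof}

As in \cite[\S6]{CHW}, we take $\kappa_\ell=[2]_M=q^{-1}-q$ if $\ell$ contains
$MM$, $\kappa_\ell=q+q^{-1}$ if $\ell=aaM$ is as in (2), and $\kappa_\ell=1$
otherwise. Then every $\kappa_w$ is bar-invariant. Let $E_w^*=E_w/(E_w,E_w)$.

\begin{cor}\label{C:dual}
\begin{enumerate}
\item If $\ell$ is a prefix of $z_i$, then $\Psi(E_\ell^*)=\kappa_\ell\,\ell$.
If $\ell=aaM$, then $D_jE_\ell^*=\delta_{jM}\,q\,(E_a^*)^2$.
\item In types $A(m,0)$, $A(0,n)$, $B(0,n+1)$ and $C(n+1)$, we have
$(E_w,E_w)\in\pm1+q\Z[[q]]$ for all $w\in\W^+$.
\end{enumerate}
\end{cor}

\begin{proof}
For $\ell=aaM$ we have
\[
N_\ell=(D_MS_\ell,e_{aa})=(1-q^2)(1-q^4)(1+q^{-2})N_a^2.
\]
Part (1) follows, since $E_\ell^*=\kappa_\ell S_\ell/N_\ell$.

In the types listed in (2), adding a letter to a prefix of $z_i$ multiplies
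$(E_\ell,E_\ell)$ by $1-q^2$, by $1-q^4$, or by $-(1+q^2)/(1-q^2)$. For
$\ell=aaM$ we get $(E_\ell,E_\ell)=(1-q^2)^2(E_a,E_a)^2$. This proves (2) for
Lyndon words. The general case follows from \eqref{E:PBWnorm}, because
$\theta_\ell^{\,r-1}[r]_\ell\in\pm1+q\Z[q]$ when $|\ell|$ has positive norm.
\end{proof}

\section{Integral Forms and Canonical Bases}\label{S:CB}

In this section we show that the PBW basis is integral and deduce the
canonical basis. The plan, and the monomials used below, are those of
\cite[\S7]{CHW}.

\subsection{The PBW Lattice}
Let $\A=\Z[q,q^{-1}]$. Let $U_\A$ be the $\A$-algebra generated by all the
$e_j$ and by the divided powers $e_j^{(r)}=e_j^r/[r]_j!$ for non-isotropic
$j$. We write $x\doteq y$ if $x$ and $y$ differ by a unit of $\A$.

\begin{prp}\label{P:integral}
The PBW basis is an $\A$-basis of $U_\A$.
\end{prp}

\begin{proof}
The coproduct of $e_j^{(r)}$ is a sum of the $e_j^{(h)}\otimes e_j^{(r-h)}$
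with unit coefficients. Hence $U_\A^*=\{x\mid(x,U_\A)\subset\A\}$ is a
subalgebra. For the same reason, the operators $D_j^{(h)}=D_j^h/[h]_j!$
satisfy
\begin{equation}\label{E:top}
D_j^{(rh)}(x^r)\doteq(D_j^{(h)}x)^r
\qquad\text{if $x$ is homogeneous and }D_j^{h+1}x=0.
\end{equation}
By Corollary~\ref{C:dual}(1), $E_\ell^*\in U_\A^*$ for $\ell\in\Ly^+$. By
\eqref{E:PBWnorm}, $E_w^*\doteq E_{c_1}^*\cdots E_{c_k}^*$, where
$c_1,\dots,c_k$ are the Lyndon factors of $w$. So $E_w^*\in U_\A^*$, and
$U_\A\subset\bigoplus_w\A E_w$.

By triangularity, it now suffices to find an element of degree $|w|$ in
$U_\A\cap(E_w+J_w)$ for each $w\in\W^+$. By \eqref{E:rules}, we may assume
that $w=\ell^r$ with $\ell\in\Ly^+$. If $\ell$ is isotropic, then $r=1$ and
$E_\ell=S_\ell\in U_\A$. Otherwise $\ell$ contains no isotropic letter.

We claim that $\ell^r$ is the smallest dominant word of its degree. Let $i$ be
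the first letter of $\ell$, and let $v\le\ell^r$ be dominant of that degree.
Its Lyndon factors all begin with $i$. They are at most $\ell$: for a Lyndon
word $c>\ell$, the word $\ell^rc$ is Lyndon \cite[Chapter 5]{Lo}, so
$c>\ell^rc>\ell^r$. By Proposition~\ref{P:roots}, the ratio of the length to
the number of letters $i$ is strictly increasing on the elements of $\Ly^+$
that begin with $i$. This ratio is the same for $v$ and $\ell$, so $v=\ell^r$.

It is therefore enough to find $y_{\ell,r}\in U_\A$ of degree $r|\ell|$ with
$((E_\ell^*)^r,y_{\ell,r})\doteq1$. If $\ell=j_1^{h_1}\cdots j_d^{h_d}$ is a
prefix of $z_i$, with $j_s\ne j_{s+1}$, take
$y_{\ell,r}=e_{j_1}^{(rh_1)}\cdots e_{j_d}^{(rh_d)}$. If $\ell=aaM$, take
$y_{\ell,r}=y_{a,2r}\,e_M^{(r)}$. In both cases the pairing is a unit, by
Corollary~\ref{C:dual}(1) and repeated use of \eqref{E:top}.
\end{proof}

\subsection{Canonical Bases}

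\begin{thm}\label{T:canonical}
In types $A(m,n)$, $B(0,n+1)$ and $C(n+1)$, there is a unique basis
$\{b_w\mid w\in\W^+\}$ of $U_\A$ such that
\[
\overline{b_w}=b_w,\qquad
b_w\in E_w+\sum_{v>w,\ |v|=|w|}q\Z[q]\,E_v.
\]
In types $A(m,0)$, $A(0,n)$, $B(0,n+1)$ and $C(n+1)$, this
\textbf{pseudo-canonical basis} is \textbf{canonical}, in the sense that
$(b_v,b_w)\in\pm\delta_{vw}+q\Z[[q]]$.
\end{thm}

\begin{proof}
We use the usual argument \cite[Lemma 24.2.1]{Lu}. The bar involution
preserves $U_\A$ and $J_w$, and fixes $e_w$ and $\kappa_w$. Thus
$\overline{E_w}-E_w\in U_\A\cap J_w$. By Proposition~\ref{P:integral} and
descending induction on $w$, we may write
$\overline{E_w}-E_w=\sum_{v>w}f_vb_v$ with $f_v\in\A$. Then
$\overline{f_v}=-f_v$, so $f_v=g_v-\overline{g_v}$ for a unique
$g_v\in q\Z[q]$. The element $b_w=E_w+\sum_vg_vb_v$ is the only one with the
required properties. The last assertion follows from orthogonality and
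Corollary~\ref{C:dual}(2).
\end{proof}

\begin{rmk}
The first assertion holds equally with $q^{-1}\Z[q^{-1}]$ in place of
$q\Z[q]$, so it does not depend on our choice of sign for the form. In the
second, \cite{CHW} writes polynomials, but power series are needed: if $i$ is
even and $(\alpha_i,\alpha_i)=2$, then $(e_i^{(2)},e_i^{(2)})=(1+q^2)^{-1}$.
\end{rmk}

\end{document}
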